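\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\im}{Im}

\title{Composition operators and analytic positive definite functions:
a short proof of affineness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ikeda, Ishikawa and Sawano proved that, for a large class of analytic positive
definite functions on $\R^d$, every bounded composition operator on the
associated reproducing kernel Hilbert space has an affine symbol. We give a
short, self-contained proof of their theorem, based on the convexity of a
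moment generating function and on Liouville's theorem. The proof does not use
their growth assumption on polynomials, so the theory of orthogonal polynomials
is no longer needed in the applications. Two examples show that removing this
assumption enlarges the class of kernels, and that their spanning assumption
cannot be removed.
\end{abstract}

\section{Introduction}

In this paper we reprove, by elementary means and under fewer assumptions, the
theorem of Ikeda, Ishikawa and Sawano \cite{IIS} that describes the bounded
composition operators on a reproducing kernel Hilbert space (RKHS) with an
entire, translation-invariant kernel.

We first recall the setting. Let $w\in L^1(\R^d)\setminus\{0\}$ be
non-negative, and put
\[
\widehat w(x):=\int_{\R^d}w(\xi){\rm e}^{-2\pi i x\cdot\xi}\dd\xi,
\qquad k(x,y):=\widehat w(x-y).
\]
The kernel $k$ is positive definite. For a non-empty set $U\subset\R^d$, the
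RKHS $H_{k|_{U^2}}$ is the unique Hilbert space of functions on $U$ that
contains $k(x,\cdot)$ and satisfies $h(x)=\langle h,k(x,\cdot)\rangle$ for all
its elements $h$ and all $x\in U$; see \cite{Aro}. When $U=\R^d$ we write
$H_k$. A map $f:U\to\R^d$ defines the \emph{composition operator}
$C_fh:=h\circ f$, with domain
\[
\D(C_f):=\{h\in H_k: h\circ f\in H_{k|_{U^2}}\}.
\]
As in \cite{IIS}, we set
\[
\G(w):=\{A\in{\rm GL}_d(\R):\text{there is $\lambda>0$ with }
w(A^\top\xi)\ge\lambda w(\xi)\text{ for a.e.\ }\xi\}.
\]
The result is the following. Its assumptions are labelled as in \cite{IIS}.

\begin{theorem}\label{thm:main}
Let $w\in L^1(\R^d)\setminus\{0\}$ be non-negative, and assume that
\begin{itemize}
\item[\rm(A)] $\int_{\R^d}{\rm e}^{a|\xi|}w(\xi)\dd\xi<\infty$ for every $a>0$;
\item[\rm(C)] $\G(w)$ spans ${\rm M}_d(\R)$.
\end{itemize}
Let $U\subset\R^d$ be non-empty and open, and let $f:U\to\R^d$ be any map. Then
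$\D(C_f)=H_k$ if and only if $f(x)=Ax+b$ on $U$ for some $A\in\G(w)$ and
$b\in\R^d$. In this case $C_f:H_k\to H_{k|_{U^2}}$ is bounded.
\end{theorem}

This contains \cite[Theorem 1]{IIS}. There, (A) is assumed in the stronger
pointwise form $w(\xi)\le c_a{\rm e}^{-a|\xi|}$, and there is a third
assumption:
\begin{itemize}
\item[(B)] the numbers $\limsup_{n\to\infty}\mathcal E_n^{\pm}(y;w)$ are bounded
uniformly in $y\in\R^d$, where
\[
\mathcal E_n^{\pm}(y;w):=\sup_{P}
\left(\frac{\|{\rm e}^{y\cdot\xi}P\|_{L^2(w)}}{\|P\|_{L^2(w)}}\right)^{\pm1/n}
\]
and $P$ runs over the non-zero polynomials of degree at most $n$.
\end{itemize}
Section 4 of \cite{IIS} verifies (B) for sufficiently regular spherical and
product weights, by estimating the greatest zeros of orthogonal polynomials. We
do not reprove those estimates, since the conclusion about composition
operators now follows without them, and with no regularity of the weight.

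\begin{corollary}\label{cor:special}
Under {\rm(A)}, the conclusion of Theorem \ref{thm:main} holds in each of the
following cases: {\rm(i)} $d=1$; {\rm(ii)} $w(\xi)$ depends only on $|\xi|$;
{\rm(iii)} $w(\xi)=w_1(\xi_1)\cdots w_d(\xi_d)$, where the $w_j$ are even and
non-negative, and $w_j\le cw_l$ for some constant $c$ and all $j,l$.
\end{corollary}

The non-compactness result of \cite{IIS} also follows, and it needs neither (B)
nor (C).

\begin{corollary}\label{cor:compact}
Assume {\rm(A)}, and let $U$ be non-empty and open. If $\D(C_f)=H_k$, then
$C_f:H_k\to H_{k|_{U^2}}$ is not compact.
\end{corollary}

Let us describe the related work. Affineness theorems for band-limited
functions are found in \cite{CCG,Leb}, and for the Fock space in \cite{CMS}.
Ishikawa used holomorphic dynamics to treat entire symbols on very general
spaces of entire functions, in one variable \cite{Ish23} and, provided suitable
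weighted composition operators with symbols in $(0,1)\cdot{\rm SU}(d)$ are
bounded, in several variables \cite{Ish26}. As far as we know, the only earlier
proof of \cite[Theorem 1]{IIS} in its full generality is the original one.

The argument closest to ours is that of Gonzalez, Abudia, Jury, Kamalapurkar
and Rosenfeld \cite{GAJKR} for the Gaussian kernel; see also \cite{CMPSW} for
that kernel. They compare the norms of the reproducing kernels at $z$ and
$F(z)$, where $F$ is an entire symbol. The explicit formula for these norms
shows that $\im F$ grows at most linearly, and Liouville's theorem for harmonic
functions finishes the proof. We use their first and last steps. They also take
logarithms to show that the symbol is real analytic, and we use a similar
device. From \cite{IIS} we keep the transfer of the problem to $L^2(w)$, the
criterion for affine maps, and the plan of first continuing $f$ to $\C^d$. All
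of these are proved below.

We now outline the proof. If $\D(C_f)=H_k$, there is a bounded operator on
$L^2(w)$ that sends ${\rm e}^{-2\pi ix\cdot\xi}$ to
${\rm e}^{-2\pi if(x)\cdot\xi}$. Freezing $\xi$ and taking a logarithm, we
extend $f$ to an entire map $F$ (Theorem \ref{thm:cont}). The convex function
$M(y)=\int\cosh(4\pi y\cdot\xi)w(\xi)\dd\xi$ then satisfies
$M(\im F(z))\le{\rm const}\cdot M(\im z)$. The main new point is that this
forces $\im F$ to grow at most linearly, although no formula for $M$ is
available (Theorem \ref{thm:affine}). Indeed, (C) makes $M$ roughly radial,
and $M(y)^2\le M(2y)$ absorbs the constants. This step replaces the study in
\cite{IIS} of derivatives of all orders on quotients of polynomial spaces,
which is where (B) was used.

\paragraph{Notation:}
We write $z\cdot\xi=\sum_jz_j\xi_j$, without complex conjugation. The symbols
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer from now on to
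$L^2(w)=L^2(\R^d,w(\xi)\dd\xi)$ and to operators on it. Multiplying $w$ by a
positive constant affects none of the statements above, so in Sections
\ref{sec:pre} and \ref{sec:main} we assume that $\int w=1$. By the
\emph{identity principle} we mean that an entire function on $\C^d$ vanishing
on a non-empty open subset of $\R^d$ is zero.

\section{Preliminaries}\label{sec:pre}

In this section we restate the problem in $L^2(w)$. Here and in Section
\ref{sec:main}, (A) is assumed and $U\subset\R^d$ is non-empty and open.

\subsection{The RKHS and the exponentials}

For $z\in\C^d$ and a multi-index $\alpha$, put
\[
\e_z(\xi):={\rm e}^{-2\pi iz\cdot\xi},\qquad
p_\alpha(\xi):=\frac{(-2\pi i\xi)^\alpha}{\alpha!}.
\]
For real $x,y$ we have $\langle\e_x,\e_y\rangle=\widehat w(x-y)=k(x,y)$, and in
particular $\|\e_x\|=1$. For $R>0$, every function $(2R)^{|\alpha|}|p_\alpha|$
is bounded by $\exp(4\pi R\sum_j|\xi_j|)$, which lies in $L^2(w)$ by (A). Hence
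\begin{equation}\label{eq:series}
\sum_\alpha R^{|\alpha|}\|p_\alpha\|<\infty\quad(R>0),\qquad
\e_z=\sum_\alpha z^\alpha p_\alpha\quad\text{in }L^2(w).
\end{equation}

For $g\in L^2(w)$, define $(V_Ug)(x):=\langle g,\e_x\rangle$ for $x\in U$. By
\eqref{eq:series}, the function
$z\mapsto\langle\e_z,g\rangle=\widehat{\bar gw}(z)$ is entire. If it vanishes
on $U$, then it vanishes on $\R^d$, and $g=0$ in $L^2(w)$. So $V_U$ is
injective. Its range, with the inner product carried over from $L^2(w)$, has
the reproducing kernel $V_U\e_x=k(x,\cdot)$. Therefore $V_U$ is a unitary map
of $L^2(w)$ onto $H_{k|_{U^2}}$. We write $V:=V_{\R^d}$.

\subsection{Composition operators}

\begin{lemma}\label{lem:K}
Let $f:U\to\R^d$. Then $\D(C_f)=H_k$ if and only if there is a bounded operator
$K$ on $L^2(w)$ such that
\begin{equation}\label{eq:K}
K\e_x=\e_{f(x)}\qquad(x\in U).
\end{equation}
In this case $C_f=V_UK^*V^{-1}$, so $C_f$ is bounded.
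\end{lemma}

\begin{proof}
Norm convergence in an RKHS implies pointwise convergence, so $C_f$ is closed.
If $\D(C_f)=H_k$, it is bounded by the closed graph theorem. Then
$K:=(V_U^{-1}C_fV)^*$ satisfies
$\langle g,K\e_x\rangle=(Vg)(f(x))=\langle g,\e_{f(x)}\rangle$ for all $g$,
which is \eqref{eq:K}. Conversely, \eqref{eq:K} gives
$(Vg)(f(x))=\langle K^*g,\e_x\rangle$, that is, $(Vg)\circ f=V_UK^*g$.
\end{proof}

\section{Main results}\label{sec:main}

We treat affine maps first, then entire maps, and finally arbitrary maps.

\subsection{Boundedness for affine maps}

If $A\in\G(w)$, with constant $\lambda$, a change of variables gives
\begin{equation}\label{eq:change}
\int h(A^\top\xi)w(\xi)\dd\xi\le\frac1{\lambda|\det A|}\int h(\xi)w(\xi)\dd\xi
\qquad\text{for all measurable }h\ge0.
\end{equation}

\begin{proposition}\label{prop:affine}
Let $A\in{\rm M}_d(\R)$ and $b\in\R^d$. There is a bounded operator $K$ on
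$L^2(w)$ with $K\e_x=\e_{Ax+b}$ for all $x\in\R^d$ if and only if $A\in\G(w)$.
\end{proposition}

\begin{proof}
If $A\in\G(w)$, take $Kg(\xi):=\e_b(\xi)g(A^\top\xi)$, which is well defined
and bounded by \eqref{eq:change}.

Conversely, let $K$ be given. For $g\in C_c^\infty(\R^d)$, Fourier inversion
reads $g=\int\widehat g(-x)\e_x\dd x$, an absolutely convergent integral in
$L^2(w)$. Applying $K$ gives $Kg(\xi)=\e_b(\xi)g(A^\top\xi)$. So the image
$\nu$ of the measure $w\dd\xi$ under $A^\top$ satisfies
$\int|g|^2\dd\nu\le\|K\|^2\int|g|^2w\dd\xi$. Letting $g$ tend boundedly to the
indicator of an arbitrary compact set, we obtain $\nu\le\|K\|^2w\dd\xi$. Thus
the probability measure $\nu$ is not carried by a hyperplane, and $A$ is
invertible. Comparing densities, we get
$w(\xi)\le\|K\|^2|\det A|\,w(A^\top\xi)$ almost everywhere.
\end{proof}

\subsection{Affineness of entire maps}

\begin{theorem}\label{thm:affine}
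Assume {\rm(A)} and {\rm(C)}. Let $F:\C^d\to\C^d$ be entire with
$F(\bar z)=\overline{F(z)}$. If there is $N>0$ such that
$\|\e_{F(z)}\|^2\le N\|\e_z\|^2$ for all $z\in\C^d$, then $F(z)=Az+b$ with
$A\in{\rm M}_d(\R)$ and $b\in\R^d$.
\end{theorem}

The proof uses the finite, positive, even and convex function
\[
M(y):=\int\cosh(4\pi y\cdot\xi)\,w(\xi)\dd\xi\qquad(y\in\R^d).
\]

\begin{lemma}\label{lem:M}
Assume {\rm(A)} and {\rm(C)}. There are $c,C,\delta>0$ such that, for all
$y,u,v\in\R^d$,
\begin{itemize}
\item[\rm(i)] $M(y)\ge c|y|^2$;
\item[\rm(ii)] $M(y)^2\le M(2y)$;
\item[\rm(iii)] $M(u)\le CM(v)$ whenever $|u|<\delta|v|$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\cosh t\ge t^2/2$, and the quadratic form
$y\mapsto\int(y\cdot\xi)^2w\dd\xi$ is positive definite because hyperplanes are
null sets.

(ii) Use the Cauchy--Schwarz inequality and $\cosh^2t\le\cosh2t$.

(iii) By (C), we can choose a basis $A_1,\dots,A_{d^2}$ of ${\rm M}_d(\R)$
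inside $\G(w)$. Applying \eqref{eq:change} to $h(\xi)=\cosh(4\pi v\cdot\xi)$,
we find $C$ such that $M(\pm A_jv)\le CM(v)$ for all $j$ and $v$. The convex
hull of the matrices $\pm A_j$ is a neighborhood of $0$, so it contains all
matrices of operator norm less than some $\delta>0$. If $|u|<\delta|v|$, then
$uv^\top/|v|^2$ is such a matrix, and it maps $v$ to $u$. Hence $u$ is a convex
combination of the vectors $\pm A_jv$, and the convexity of $M$ gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
Fix $z\in\C^d$ and write $y=\im z$ and $v=\im F(z)$. Since
$\|\e_z\|^2+\|\e_{\bar z}\|^2=2M(\im z)$, adding the hypothesis at $z$ and at
$\bar z$ gives $M(v)\le NM(y)$. If $2|y|<\delta|v|$, then (ii) and (iii) yield
\[
M(v)^2\le N^2M(y)^2\le N^2M(2y)\le CN^2M(v),
\]
so that $c|v|^2\le M(v)\le CN^2$ by (i). In every case, therefore,
\[
|\im F(z)|\le\frac2\delta\,|\im z|+N\sqrt{C/c}.
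\]
By Liouville's theorem, a harmonic function on $\R^{2d}$ of at most linear
growth has constant first derivatives. This applies to each $\im F_j$. By the
Cauchy--Riemann equations, every $\partial F_j/\partial z_l$ is constant. So
$F$ is affine, and its coefficients are real because $F(\R^d)\subset\R^d$.
\end{proof}

\subsection{Analytic continuation}

\begin{theorem}\label{thm:cont}
Assume {\rm(A)}. Let $f:U\to\R^d$, and let $K$ be a bounded operator on
$L^2(w)$ satisfying \eqref{eq:K}. Then $f$ extends to an entire map
$F:\C^d\to\C^d$ such that $F(\bar z)=\overline{F(z)}$ and $K\e_z=\e_{F(z)}$ for
all $z\in\C^d$.
\end{theorem}

\begin{proof}
First, $f$ is continuous. Indeed, if $x_n\to x$ in $U$, then
\[
\widehat w(f(x_n)-f(x))=\langle K\e_{x_n},K\e_x\rangle
\longrightarrow\|\e_{f(x)}\|^2=1.
\]
The function $\widehat w$ is continuous and vanishes at infinity. It takes the
value $1$ only at $0$, since $\{\xi:t\cdot\xi\in\mathbb Z\}$ is a null set for
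$t\ne0$. Hence $f(x_n)\to f(x)$.

Next, fix representatives of the functions $Kp_\alpha$. By \eqref{eq:series}
and the Cauchy--Schwarz inequality,
$\int\sum_\alpha R^{|\alpha|}|Kp_\alpha|\,w\dd\xi<\infty$ for
$R=1,2,\dots$. So, for $w$-almost every $\xi$,
\[
E_\xi(z):=\sum_\alpha z^\alpha\,(Kp_\alpha)(\xi)
\]
is an entire function of $z$. For each fixed $z$, \eqref{eq:series} also shows
that $E_\xi(z)=(K\e_z)(\xi)$ for $w$-almost every $\xi$. We apply this and
\eqref{eq:K} at the countably many points of $U\cap\mathbb Q^d$, and then use
the continuity of $f$. This gives a set $S\subset\R^d$ of full $w$-measure such
that $E_\xi$ is entire for $\xi\in S$ and
\begin{equation}\label{eq:E}
E_\xi(x)={\rm e}^{-2\pi if(x)\cdot\xi}\qquad(\xi\in S,\ x\in U).
\end{equation}

Let $\xi\in S$. The entire function $E_\xi(z)\overline{E_\xi(\bar z)}$ equals
$1$ on $U$, hence on $\C^d$. So $E_\xi$ has no zeros, and
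$E_\xi={\rm e}^{-2\pi iG_\xi}$ with $G_\xi$ entire. Fix an open ball
$U_0\subset U$. By \eqref{eq:E}, the continuous function
$G_\xi(x)-f(x)\cdot\xi$ is integer-valued on $U_0$, hence constant there. Thus
$x\mapsto f(x)\cdot\xi$ extends from $U_0$ to an entire function. The set $S$
is not contained in a hyperplane, so it contains a basis of $\R^d$.
Consequently $f|_{U_0}$ extends to an entire map $F$.

The identity principle on $U_0$ now gives $F(\bar z)=\overline{F(z)}$ and
$E_\xi(z)={\rm e}^{-2\pi iF(z)\cdot\xi}$ for all $z\in\C^d$ and $\xi\in S$.
Hence $K\e_z=\e_{F(z)}$. Finally, for any $x\in U$ we have
$\e_{F(x)}=\e_{f(x)}$, so $\widehat w(F(x)-f(x))=1$ and $F(x)=f(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $f(x)=Ax+b$ with $A\in\G(w)$, then Proposition \ref{prop:affine} and Lemma
\ref{lem:K} show that $\D(C_f)=H_k$ and that $C_f$ is bounded. Conversely, let
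$\D(C_f)=H_k$. Take $K$ from Lemma \ref{lem:K} and $F$ from Theorem
\ref{thm:cont}. Theorem \ref{thm:affine}, with $N=\|K\|^2$, gives $F(z)=Az+b$
with $A$ and $b$ real. Since $K\e_x=\e_{Ax+b}$ for all $x\in\R^d$, Proposition
\ref{prop:affine} gives $A\in\G(w)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:compact}]
Take $K$ and $F$ as in Lemma \ref{lem:K} and Theorem \ref{thm:cont}. As
$|x|\to\infty$ in $\R^d$, we have $\e_x\to0$ weakly by the Riemann--Lebesgue
lemma, while $\|K\e_x\|=\|\e_{F(x)}\|=1$. So $K$ is not compact, and neither is
$C_f=V_UK^*V^{-1}$.
\end{proof}

\section{Special positive definite functions}

The proof of Theorem \ref{thm:main} is complete. In this section we apply the
theorem and examine its assumptions.

\subsection{Spherical weights and tensor products}

\begin{proof}[Proof of Corollary \ref{cor:special}]
If $d=1$, then $1\in\G(w)$, so (C) holds. In the other two cases $\G(w)$
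contains all signed permutation matrices. These span ${\rm M}_d(\R)$, because
each matrix unit is half the difference of two of them that differ in a single
sign.
\end{proof}

\subsection{An example in which (B) fails}

Let $d=1$, put $n_j:=3^{j^3}$ and $R_j:=jn_j$, and define
\[
w:=\sum_{j\ge1}{\rm e}^{-jR_j}\mathbf 1_{[R_j,R_j+1]}.
\]
On $[R_j,R_j+1]$ we have ${\rm e}^{a\xi}w(\xi)\le{\rm e}^a$ once $j\ge a$. So
(A) holds, even in its pointwise form, and Theorem \ref{thm:main} applies.

Let $j\ge2$ and $P(\xi):=\xi^{n_j}$. Since $\int w\le1$ and
$R_j/(R_{j-1}+1)\ge n_j/n_{j-1}\ge{\rm e}^{j^2/2}$, we have
\[
\int_{\xi\ge R_j}P^2w\dd\xi\ge\bigl({\rm e}^{-j^2/2}R_j\bigr)^{2n_j}
\ge(R_{j-1}+1)^{2n_j}\ge\int_{\xi<R_j}P^2w\dd\xi.
\]
Hence $\|{\rm e}^{\xi}P\|^2\ge\frac12{\rm e}^{2R_j}\|P\|^2$, and
$\mathcal E^+_{n_j}(1;w)\ge2^{-1/(2n_j)}{\rm e}^{j}\to\infty$. So (B) fails,
and this weight is not covered by \cite[Theorem 1]{IIS}.

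\subsection{An example with a non-affine symbol}

Assumption (C) cannot be omitted from Theorem \ref{thm:main}. Let $d=2$ and
$Q(t):=|t|\log(1+|t|)$, and put
\[
w(\xi):={\rm e}^{-Q(\xi_1)}\mathbf 1_{[-1,1]}(\xi_2),\qquad
f(x):=\Bigl(\frac{x_1}2,\ x_2+\sin2\pi x_1\Bigr).
\]
Then (A) holds. Since $Q$ is convex and non-negative,
$Q(t/2+n)\le Q(t)+Q(2n)/2$ for $n\in\mathbb Z$. Hence the operator
$S_ng(\xi):=g(\xi_1/2+n,\xi_2)$ on $L^2(w)$ satisfies
$\|S_n\|^2\le2(1+2|n|)^{|n|}$. For real $t$ and $\theta$, the Bessel functions
satisfy \cite[10.4.1, 10.12.1, 10.14.4]{DLMF}
\[
\sum_{n\in\mathbb Z}J_n(t){\rm e}^{in\theta}={\rm e}^{it\sin\theta},\qquad
|J_n(t)|\le\frac{|t/2|^{|n|}}{|n|!}.
\]
The inequality shows that $K:=\sum_nJ_n(2\pi\xi_2)S_n$ converges in operator
norm, because $\sum_n\pi^{|n|}(1+2|n|)^{|n|/2}/|n|!<\infty$. The identity, with
$t=2\pi\xi_2$ and $\theta=-2\pi x_1$, shows that $K\e_x=\e_{f(x)}$ for all
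$x\in\R^2$. By Lemma \ref{lem:K}, $C_f$ is bounded on $H_k$, although $f$ is
not affine.

\end{document}
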